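# Removing the rare-meson limit on the Pati-Salam leptoquark through lepton number

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which exact symmetries can stop the Pati-Salam gauge leptoquark $X_\mu$ from coupling to a light quark and a light charged lepton. For arbitrary fermion and scalar content, we prove three identities obeyed by the charges of the light fermions. They show that no symmetry forbids the couplings of both $X_\mu$ and an unavoidable scalar leptoquark, and that an exact leptoquark parity is incompatible with a symmetry stabilising the proton. One possibility survives: a lepton number under which $X_\mu$ has the opposite of its usual charge. Its smallest realisation has 69 Weyl fermions and is unique. There both chiral couplings of $X_\mu$ are proportional to small lepton-number-violating masses, which also generate neutrino masses. The rare-meson limit on $m_X$, which is $5.6$–$194$ TeV with helicity suppression alone, falls to about $0.1$ TeV for any quark-lepton mixing. The $Z'$ is leptophobic, and we give a benchmark with $m_X=2.8$ TeV, below the recent value of $4.3$ TeV. The benchmark requires $SU(2)_R$ to be broken well above $SU(4)$.

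## 1 Introduction

The Pati-Salam (PS) gauge symmetry [1] enlarges colour to $SU(4)$ and explains the quantisation of electric charge. Its gauge bosons do not mediate proton decay, so it may be broken at a low scale. The obstacle is the vector leptoquark $X_\mu$, which induces $K_L^0\to\mu e$ and related decays at tree level. With minimal fermion content these require $m_X\gtrsim 80$–$2500$ TeV, depending on the quark-lepton mixing matrices $K_{L,R}^{de}$ [2–5].

Extra fermions can weaken this limit. Dolan, Dutka and Volkas [2] surveyed the small multiplets, among them the bi-doublet of Foot [6] and the triplet of Balaji, Foot and Schmidt [7]. In their viable models one of $K_{L,R}^{de}$ is suppressed while the other remains close to unitary. The limit then becomes $5.6$–$194$ TeV, with the lower end requiring a special texture.

Both chiralities can be suppressed through mixing with vector-like fermions [5, 8–10]. With complete vector-like families this relies on a tuning [9], and box diagrams regenerate $K_L^0\to\mu e$ [11]. Recently Babu, Biswas and Saad [12] used a $Z_2$ under which $X_\mu$ is odd. In their model the $Z_2$ must be softly broken at the TeV scale, which leaves $K_R^{de}\sim0.2$. They find a flavour limit of $1.1$ TeV for a suitable texture, and an overall limit of $4.3$ TeV from $Z'$ searches.

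The aim of this paper is to find what an exact symmetry can achieve in any PS model, and to construct the smallest model that achieves it. As in [2, 12], we measure the breaking scale by $m_X$.

Section 2 classifies the unbroken symmetries. Section 3 identifies the minimal fermion content, and section 4 derives its mixing and neutrino masses. Section 5 evaluates the remaining limits. Results 1–3 are proved in appendices A and B. Section 5 is a leading-order analytic treatment, with estimates marked as such.

## 2 Pati-Salam models and their unbroken symmetries

### 2.1 Basic setup

Let $G_{\rm PS}=SU(4)\otimes SU(2)_L\otimes SU(2)_R$ be broken to the Standard Model (SM) group by elementary scalars, with

$$Y=T_{3R}+\tfrac12T,\qquad T={\rm diag}(\tfrac13,\tfrac13,\tfrac13,-1).\tag{2.1}$$

The left-handed Weyl fermions form any finite-dimensional representation $R$. We assume only that the fermions left massless by PS breaking are three families $Q,u^c,d^c,\ell,e^c$ and any number of SM singlets. We call these the light fermions.

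By a symmetry we mean a unitary transformation $g=\gamma t$ that preserves the Lagrangian and the PS-breaking vacuum, where $t\in G_{\rm PS}$ and $\gamma$ commutes with $G_{\rm PS}$. After multiplication by an SM gauge transformation, $g$ commutes with $G_{\rm SM}$, so that

$$t=\big({\rm diag}(a,a,a,a^{-3}),\ 1,\ {\rm diag}(r,r^{-1})\big).\tag{2.2}$$

Let $\Gamma$ be a group of such symmetries. It may be continuous or discrete, abelian or non-abelian. It multiplies $X_\mu\sim(\mathbf 3,\mathbf 1,\frac23)$ and $W_R^+$ by the phases $x=a^4$ and $w=r^2$.

Every such model also contains a physical scalar

$$S\sim(\mathbf 3,\mathbf 1,-\tfrac13),\qquad\text{with phase}\quad s=x/w.\tag{2.3}$$

It is obtained by acting on the vacuum with the generators of $X$ and $W_R^-$, as shown in appendix A.1.

### 2.2 Charges of the light fermions

Let $\rho_Q,\rho_u,\rho_d,\rho_\ell,\rho_e$ be the three-dimensional representations of $\Gamma$ on the flavour spaces of $Q,u^c,d^c,\ell,e^c$. Heavy fermions can make these very different from their values in the minimal model. They are nevertheless constrained.

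**Result 1.** *For any fermion and scalar content,*

$$\rho_\ell\oplus w^{-1}\rho_\ell^*\ \cong\ x^{-1}\rho_Q\oplus s\,\rho_Q^*,\tag{2.4}$$

$$\rho_d\oplus x\,\rho_d^*\ \cong\ w\,\rho_u\oplus s\,\rho_u^*,\tag{2.5}$$

$$\rho_e\oplus w^{2}\rho_e^*\ \cong\ xw\,\rho_u\oplus s^{-1}\rho_u^*.\tag{2.6}$$

By (2.4), each irreducible part of $\rho_\ell$ occurs in $x^{-1}\rho_Q$ or in $s\rho_Q^*$. In the first case $\Gamma$ allows the coupling $\overline Q\gamma^\mu X_\mu\ell$, and in the second it allows $Q\ell S^\dagger$. A symmetry can therefore move the leptoquark coupling from the vector to the scalar, but cannot forbid both. This is still useful, because $S$ can be made heavy at fixed $m_X$.

### 2.3 Which couplings can be forbidden

Suppose now that $\Gamma$ also preserves the electroweak vacuum. The charged fermion masses are distinct and non-zero, and the CKM matrix has no zero entry. It follows that $\Gamma$ multiplies all three $Q$ by one phase $q$, and all $u^c,d^c$ by $q^{-1}$. It multiplies $\ell_i$ and $e^c_i$ by phases $\lambda_i$ and $\lambda_i^{-1}$. Equalities between phases below are meant to hold for all $g\in\Gamma$.

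**Result 2.** *Exactly one of the following holds.*

1. *$w=1$, and each $\lambda_i$ equals $q/x$ or $x/q$.*
2. *$w\neq1$, $s=q^{-2}$, and $\lambda_i=q^{-3}$ for all $i$.*

The coupling of $X_\mu$ to a down quark and the $i$-th charged lepton is allowed precisely when $\lambda_i=q/x$. This condition is the same for both chiralities, so no exact symmetry protects the suppression of only one of $K^{de}_{L,R}$. This agrees with [2], where a second-order term in the suppressed coupling survives when the bare mass vanishes.

In case 2 the operator $QQQ\ell$ is invariant, and $S$ may have both leptoquark and diquark couplings. Now consider a leptoquark parity, meaning an element with $q=\lambda_i=1$ and $x\ne1$. No such element exists in case 1. Hence **no PS model has both an exact leptoquark parity and a symmetry forbidding dimension-six proton decay.** This conflict was noticed for one particle content in [12]. Result 2 shows that no choice of multiplets avoids it.

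If $\Gamma$ forbids $QQQ\ell$ and all entries of $K^{de}_{L,R}$, the only remaining possibility is

$$w=1,\qquad \lambda_1=\lambda_2=\lambda_3=x/q\neq q/x.\tag{2.7}$$

Here $X_\mu$ transforms as a particle with baryon and lepton numbers $(B,L)=(\frac13,+1)$, in place of the usual $(\frac13,-1)$.

## 3 Exotic PS fermion multiplets

### 3.1 Minimal fermion content

**Result 3.** *If a symmetry of the electroweak vacuum forbids all entries of $K^{de}_{L,R}$, the theory has at least 69 Weyl fermions. Equality holds only for*

$$R=3\times\big[(\mathbf 4,\mathbf 2,\mathbf 1)\oplus(\overline{\mathbf 4},\mathbf 1,\mathbf 2)\oplus(\mathbf 1,\mathbf 2,\mathbf 2)\oplus(\mathbf 1,\mathbf 1,\mathbf 3)\big].\tag{3.1}$$

The two extra multiplets were considered separately in [2, 6, 7]. We now show that together they realise (2.7). They are real representations and add an even number of doublets of each $SU(2)$, so there are no gauge anomalies.

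### 3.2 Yukawa sector

We use the fields of table 1 and impose the global symmetries $J$ and $J'$.

| Field | $G_{\rm PS}$ | $J$ | $J'$ | Light states | Heavy states |
|---|---|---|---|---|---|
| $f$ | $(\mathbf 4,\mathbf 2,\mathbf 1)$ | $1$ | $0$ | $Q$ | $F=(N',E')$, with $L=-1$ |
| $f^c$ | $(\overline{\mathbf 4},\mathbf 1,\mathbf 2)$ | $-1$ | $0$ | $u^c,d^c$ | $N'^c,E'^c$, with $L=+1$ |
| $\Psi$ | $(\mathbf 1,\mathbf 2,\mathbf 2)$ | $0$ | $1$ | $\ell=(\nu,e)$ | $\bar F=(\bar E,\bar N)$, with $L=+1$ |
| $\Theta$ | $(\mathbf 1,\mathbf 1,\mathbf 3)$ | $0$ | $-1$ | $e^c$ | $N,E$, with $L=-1$ |
| $\phi$ | $(\mathbf 1,\mathbf 2,\mathbf 2)$ | $0$ | $0$ | | |
| $\Sigma$ | $(\mathbf 1,\mathbf 1,\mathbf 3)$ | $0$ | $0$ | | |
| $\chi$ | $(\mathbf 4,\mathbf 1,\mathbf 2)$ | $1$ | $1$ | | |
| $\Delta$ | $(\mathbf{10},\mathbf 1,\mathbf 3)$ | $2$ | $2$ | | |

**Table 1.** The fermions (first four rows, three copies each) and scalars. The triplet $\Sigma$ is real, and $\Delta$ is optional.

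The most general Yukawa Lagrangian is

$$-\mathcal L_{\rm Yuk}=f(y\phi+\tilde y\tilde\phi)f^c+\Psi(h\phi+\tilde h\tilde\phi)\Theta+Y_L\,f\chi^\dagger\Psi+Y_R\,f^c\chi\Theta+{\rm H.c.}\tag{3.2}$$

The vacuum expectation values (vevs) of $\chi$ and $\Delta$ have $T=-J=-J'$. All vevs therefore preserve

$$B=\tfrac14(J+T),\qquad L=J'+T-B.\tag{3.3}$$

These take their usual values on the SM fermions. The gauge leptoquark has $J=J'=0$ and $T=\frac43$, so $(B,L)_X=(\frac13,+1)$ as required.

The vev $v_\chi$ gives the masses

$$M_L=Y_Lv_\chi,\qquad M_R=Y_Rv_\chi,\qquad M_N=M_R/\sqrt2\tag{3.4}$$

to the pairs $F\bar F$, $E'^cE$ and $N'^cN$ respectively. The vev of $\phi$ gives four independent matrices: $m_u$ and $m_d$ from $y,\tilde y$, and $m_e$ and a $\nu N$ mass $m_D$ from $h,\tilde h$. There is no relation $m_d=m_e$.

The only soft terms that conserve $B$ and break $L$ are

$$-\mathcal L_{\rm soft}=\tfrac12\mu_\Psi\Psi\Psi+\tfrac12\mu_\Theta\Theta\Theta+{\rm H.c.}\supset \ell\,\mu_\Psi\bar F+e^c\mu_\Theta E+\tfrac12N\mu_\Theta N,\tag{3.5}$$

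where both matrices are symmetric. Small values are technically natural.

### 3.3 Gauge sector

The vev $v_\Sigma$ breaks $SU(2)_R$ to $U(1)_R$. Appendix C gives a potential in which it makes $W_R$, $S$ and the second Higgs doublet heavy. It does not contribute to

$$m_X^2=g_4^2\left(\tfrac12v_\chi^2+v_\Delta^2\right),\qquad m_{Z'}^2=\tilde g^2\left(\tfrac12v_\chi^2+2v_\Delta^2\right),\qquad \tilde g^2=g_R^2+\tfrac32g_4^2 .\tag{3.6}$$

The role of $\Delta$, which was also used in [9], is to raise $m_{Z'}/m_X$.

A fermion couples to the $Z'$ with strength

$$g_f=\tfrac12\tilde g\,T-\frac{g_R^2}{\tilde g}\,Y.\tag{3.7}$$

All light charged leptons have $T=0$, so only the small second term contributes for them.

## 4 Fermion mixing

### 4.1 $e$–$E$ mixing

For $\mu_\Psi=\mu_\Theta=0$, the charge $-1$ states of $f$ and $f^c$ carry $L=-1$, while the electron carries $L=+1$. They cannot mix. The vertex $\bar d\gamma^\mu X_\mu e$ has $\Delta L=2$, so

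$$K_L^{de}=K_R^{de}=0\tag{4.1}$$

to all orders, for arbitrary Yukawa matrices. Once (3.5) is included, every contribution to this vertex carries a factor of $\mu_\Psi$ or $\mu_\Theta$.

At leading order in the electroweak vev, the charged mass terms are

$$(E'^TM_L+e^T\mu_\Psi)\bar E+(E'^{cT}M_R+e^{cT}\mu_\Theta)E.$$

The light states are those for which the two brackets vanish. Hence, in operator norm,

$$\Vert K_L^{de}\Vert\le\Vert M_L^{-1}\Vert\,\Vert\mu_\Psi\Vert,\qquad \Vert K_R^{de}\Vert\le\Vert M_R^{-1}\Vert\,\Vert\mu_\Theta\Vert .\tag{4.2}$$

These bounds do not depend on the unitary rotations that diagonalise $m_d$ and $m_e$.

### 4.2 Neutrino masses

Up to signs, the $L$-conserving neutral mass terms are

$$N'^T(M_L\bar N+m_uN'^c)+(\nu^Tm_D+\bar N^Tm'+N'^{cT}M_N)N,\qquad m'=m_e/\sqrt2.\tag{4.3}$$

They connect nine states with $L=+1$ to six with $L=-1$, leaving three massless neutrinos. Setting both brackets to zero gives, at leading order,

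$$N'^c=-(M_N^T)^{-1}m_D^T\,\nu,\qquad \bar N=A\nu,\qquad A=M_L^{-1}m_u(M_N^T)^{-1}m_D^T.\tag{4.4}$$

Inserting this into (3.5) gives a linear seesaw [13],

$$m_\nu=\mu_\Psi A+A^T\mu_\Psi .\tag{4.5}$$

The matrix $\mu_\Theta$ contributes at first order only through loops.

Choose $m_D$ so that $A={\rm diag}(a_1,a_2,a_3)$ with $a_i>0$. This places no restriction on $m_e$. Any neutrino mass matrix is then reproduced by

$$(\mu_\Psi)_{ij}=\frac{(m_\nu)_{ij}}{a_i+a_j}.\tag{4.6}$$

## 5 Limits on the breaking scale

We use $g_4^2=1.02$ and $g_R^2=0.146$, from one-loop SM running to 3 TeV. Our benchmark is

$$v_\chi=1.8\ {\rm TeV},\quad v_\Delta=2.5\ {\rm TeV},\quad Y_L=Y_R=0.8\cdot\mathbb 1,\quad m_D=1\ {\rm GeV}\cdot\mathbb 1,\quad\mu_\Theta=0,\tag{5.1}$$

with $m_u$ and $m_e$ diagonal and $m_d$ Hermitian. It gives

$$m_X=2.83\ {\rm TeV},\quad m_{Z'}=4.86\ {\rm TeV},\quad M_L=M_R=1.44\ {\rm TeV},\quad M_N=1.02\ {\rm TeV}.\tag{5.2}$$

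### 5.1 Rare meson decays and lepton flavour violation

The smallest $a_i$ is set by the up-quark mass and is about $7\times10^{-10}$. For entries of $m_\nu$ up to $0.05$ eV, (4.6) gives $\Vert\mu_\Psi\Vert\lesssim40$ MeV. By (4.2),

$$\kappa\equiv\max\big(\Vert K_L^{de}\Vert,\Vert K_R^{de}\Vert\big)\lesssim3\times10^{-5}.\tag{5.3}$$

Tree-level $X_\mu$ amplitudes are proportional to $K K^\dagger/m_X^2$, so the limit on $m_X$ scales linearly with $\kappa$. The largest limit found in [2], 2467 TeV, becomes of order $2467\,\kappa\ {\rm TeV}\sim0.1$ TeV. This estimate holds for any orientation of $m_e$ relative to $m_d$.

Loops do not restore the limit. Below $v_\Sigma$, and for $m_D=\mu_\Psi=\mu_\Theta=0$, the only renormalisable interactions of $\ell$ and $e^c$ are flavour-universal gauge couplings and the SM Yukawa coupling. Then $L_e$, $L_\mu$ and $L_\tau$ are separately conserved.

Every amplitude for $K_L^0\to\mu e$, $\mu\to e\gamma$ or $\mu$–$e$ conversion is therefore suppressed by $v_\Sigma^{-2}$, or by two powers of $m_D$ or $\mu_{\Psi,\Theta}$. The box diagrams of [11] have no unsuppressed analogue. For $m_D=1$ GeV the heavy-neutrino mixing is $10^{-3}$, which gives $\mathcal B(\mu\to e\gamma)\lesssim10^{-15}$ even without flavour alignment.

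### 5.2 The scalar leptoquark

As Result 1 anticipates, the $(\mathbf 3,\mathbf 1,-\frac13)$ component of $\chi$ has the couplings

$$Y_L\,Q\ell S^\dagger+Y_R\,u^ce^cS.\tag{5.4}$$

The first generates $(\bar d\gamma^\mu P_Ls)(\bar\nu_j\gamma_\mu P_L\nu_i)$ with coefficient $C_{ij}=(Y_L)_{si}(Y_L)^*_{dj}/2m_S^2$. Its Frobenius norm is the product of two row norms of $Y_L$, divided by $2m_S^2$. Thus

$$\Vert C\Vert_F\ge\frac{M_{\min}^2}{2v_\chi^2m_S^2},$$

where $M_{\min}$ is the smallest singular value of $M_L$.

The rate of $K^+\to\pi^+\nu\bar\nu$ is proportional to $\Vert C_{\rm SM}+C\Vert_F^2$, with $\Vert C_{\rm SM}\Vert_F\simeq\sqrt3\times1.3\times10^{-4}\ {\rm TeV}^{-2}$ [14]. The NA62 result $(9.6^{+1.9}_{-1.8})\times10^{-11}$ [15] allows at most 1.6 times the SM rate at $2\sigma$. The triangle inequality then gives $\Vert C\Vert_F\le5.1\times10^{-4}\ {\rm TeV}^{-2}$. For every texture,

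$$m_S\gtrsim30\ {\rm TeV}\times\frac{M_{\min}}{v_\chi}.\tag{5.5}$$

The same Yukawa term appears in the bi-doublet models of [2, 6, 12].

Equation (5.5) is only a necessary condition. For generic complex textures we expect the strongest constraint from the top-quark loop in the electron dipole moment [16],

$$|d_e|\lesssim\frac{3e\,m_t\,\Vert Y_L\Vert\Vert Y_R\Vert}{16\pi^2m_S^2}\left|\frac76+\frac23\ln\frac{m_t^2}{m_S^2}\right|.\tag{5.6}$$

For $m_S=10^6$ TeV this is $7\times10^{-31}\,e\,$cm, below the limit of $4.1\times10^{-30}\,e\,$cm [17]. We therefore take $v_\Sigma\sim10^6$ TeV, which also decouples $W_R$ and the flavour-changing Higgs bosons. Aligned textures should permit a much lower $v_\Sigma$, but we have not determined its minimum.

### 5.3 Meson mixing

Box diagrams with two $X_\mu$ and two heavy leptons conserve $L$, so they are present. By the GIM mechanism they change no flavour when the heavy leptons are degenerate [11].

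Let $\delta$ be an off-diagonal entry of the heavy-lepton mass matrix in the quark mass basis, relative to the diagonal. We estimate the $\Delta F=2$ coefficients as

$$C_{\Delta F=2}\sim\frac{g_4^4\,\delta^2}{16\pi^2m_X^2}\simeq8\times10^{-4}\,\delta^2\ {\rm TeV}^{-2}.\tag{5.7}$$

The strongest bound, from $\epsilon_K$, is about $10^{-11}\ {\rm TeV}^{-2}$ [18]. It is met for $\delta_{ds}\lesssim10^{-4}$.

At the benchmark $\delta_{ds}$ vanishes at tree level. Running induces

$$\delta_{ds}\sim\frac{y_t^2|V_{td}V_{ts}|}{16\pi^2}\ln\frac{v_\Sigma}{m_X}\simeq2\times10^{-5},$$

which is small enough. The corresponding estimates for $B$ and $D$ mixing lie further below their bounds. Approximate flavour universality of $Y_{L,R}$ is thus an assumption of the benchmark, and it is radiatively stable.

### 5.4 Collider limits

Equation (3.7) gives the following couplings.

| $Q$ | $u_R$ | $d_R$ | $\ell$ | $e_R$ | $F$ | $E'_R$ | $N'_R$ |
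|---|---|---|---|---|---|---|---|
| $0.197$ | $0.141$ | $0.253$ | $0.056$ | $0.113$ | $-0.591$ | $-0.535$ | $-0.647$ |

A Dirac fermion of mass $M$ with chiral couplings $g_1,g_2$ contributes to $24\pi\Gamma_{Z'}/m_{Z'}$ the amount

$$N_c\sqrt{1-4\xi}\,\big[(g_1^2+g_2^2)(1-\xi)+6g_1g_2\xi\big],\qquad\xi=M^2/m_{Z'}^2 .\tag{5.8}$$

The light fermions sum to $1.51$ and the heavy leptons to $3.14$. Hence $\Gamma_{Z'}/m_{Z'}=6\%$ and $\mathcal B(Z'\to ee)=3.4\times10^{-3}$.

The resonant dilepton rate is a combination of $c_q=(g_{q_L}^2+g_{q_R}^2)\,\mathcal B(Z'\to ee)$, for $q=u,d$, with positive model-independent coefficients [19]. We find

$$c_u=2.0\times10^{-4},\qquad c_d=3.5\times10^{-4}.\tag{5.9}$$

The standard $Z'_\psi$ has $c_u=c_d\simeq8\times10^{-4}$, and the ATLAS combination of Run 2 and Run 3 excludes it below $4.8$ TeV [20]. Our $Z'$ is heavier than this, and its resonant rate is less than half that of a $Z'_\psi$ of equal mass. Its off-shell effects correspond to a contact scale $m_{Z'}\sqrt{4\pi/|g_qg_\ell|}\gtrsim100$ TeV, against limits of at most 36 TeV [21].

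Without $\Delta$, the same $Z'$ and heavy-lepton masses give $m_X=(g_4/\tilde g)\,m_{Z'}=3.8$ TeV.

The benchmark also lies above the pair-production limits of $2.53$ TeV for a Yang-Mills vector leptoquark decaying to $eq$ [22] and $1.27$ TeV for vector-like lepton doublets [23]. Our particles decay through cascades such as $X\to u\,\ell^-W^+$ and $X\to d\,\nu W^+$. We have not recast LHC searches for these final states, and doing so could raise the limit on $m_X$.

### 5.5 Comparison to the literature

| Model | Weyl fermions | Couplings to light $d$–$e$ pairs | Limit from tree-level $X_\mu$ exchange | Lowest $m_X$ |
|---|---|---|---|---|
| Bi-doublet [2] | 60 | one chirality of order 1 | $5.6$–$194$ TeV | $5.6$ TeV |
| Soft $Z_2$ [12] | 99 | one chirality of order $0.2$ | $1.1$ TeV, chosen texture | $4.3$ TeV |
| This work | 69 | both $\lesssim3\times10^{-5}$ | $\sim0.1$ TeV, any mixing | $2.8$ TeV ($3.8$ without $\Delta$) |

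**Table 2.** PS models with suppressed leptoquark couplings. The last entry is a benchmark, not a minimum.

It was already known that $SU(4)$-singlet leptons can reduce both chiral couplings [5, 10]. The new elements here are the classification of protecting symmetries, the unique minimal model, and the control of both chiralities by lepton-number violation.

The models of [2, 12] can break $SU(4)$ and $SU(2)_R$ at a single scale, whereas our benchmark does not. As in [6, 12], the light lepton doublets are not the fourth colour of the light quarks. In our model the same is true of the light singlets.

## 6 Conclusion

We have classified the exact symmetries that can protect a light PS leptoquark, for arbitrary particle content. None forbids the couplings of both the vector and the scalar leptoquark, and none protects a single chirality. An exact leptoquark parity always allows proton decay.

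The one remaining option gives $X_\mu$ the opposite lepton number. Its unique minimal realisation adds a bi-doublet and an $SU(2)_R$ triplet to each family. Rare meson decays then place no relevant limit on $m_X$, and a benchmark with $m_X=2.8$ TeV meets the flavour and dilepton constraints considered here. It needs nearly degenerate heavy leptons and a higher $SU(2)_R$ scale. A collider study of the cascade decays is the natural next step.

## A Charges of the light fermions

### A.1 Existence of $S$

Include the conjugate fields in the scalar representation, and decompose the SM-singlet vev $\langle\Phi\rangle$ into eigenvectors of $T_{3R}$. Since $U(1)_R$ is broken, some component has $T_{3R}=m>0$. Its hypercharge vanishes, so it has $T=-2m$.

Let $E_{ij}$ denote the $SU(4)$ generators. On a colour singlet, $E_{ii}-E_{44}=T$ for $i=1,2,3$. In a finite-dimensional $SU(2)$ representation, the raising operator is injective on negative weights and the lowering operator on positive weights. The operators $E_{i4}$ and $T_R^-$ commute, so $E_{i4}T_R^-$ does not annihilate this component.

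Components with different $m$ cannot cancel, and therefore $E_{i4}T_R^-\langle\Phi\rangle\ne0$. These three vectors form a $(\mathbf 3,\mathbf 1,-\frac13)$ on which $g$ acts by $x/w$. No gauge boson has these quantum numbers, so the scalar is not eaten.

### A.2 Proof of Result 1

The proof combines the cancellation of massive states from the chiral spectrum [24] with invariance under the Weyl group. Net-charge arguments of a related kind are known for doublet-triplet splitting [25].

Fix $g=\gamma t\in\Gamma$. For phases $c_1,c_2,c_3,b$, with $D=c_1c_2c_3$, define

$$k(c)=\big({\rm diag}(c_1,c_2,c_3,D^{-1}),\ {\rm diag}(b,b^{-1}),\ {\rm diag}(D,D^{-1})\big)\in G_{\rm SM},\tag{A.1}$$

$$I(c)={\rm Tr}_R\,[g\,k(c)]-{\rm c.c.}\tag{A.2}$$

The mass matrix is a symmetric bilinear form invariant under $gk$. It is non-degenerate on the heavy fermions, which therefore form a self-conjugate representation with real trace. Only the light fermions contribute to $I$.

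Now impose $c_1c_2=s$ and write $c_3=z$. Apply to $tk(c)$ the Weyl reflection that exchanges the third and fourth $SU(4)$ entries, together with the one that exchanges the two $SU(2)_R$ entries. The result is $tk(c')$, with

$$c'=\Big(c_1,\ c_2,\ \frac1{xsz}\Big).\tag{A.3}$$

To check this, note that $D=sz$ and $D'=1/(xz)$. Then $ac_3'=a^{-3}D^{-1}$, $a^{-3}D'^{-1}=ac_3$ and $rD'=(rD)^{-1}$.

The two elements are conjugate in $G_{\rm PS}$, and $\gamma$ commutes with $G_{\rm PS}$. Hence $I$ is invariant under $z\to1/(xsz)$. Writing $I=\sum_nI_nz^n$, we obtain

$$I_n=(xs)^nI_{-n}.\tag{A.4}$$

Set $\sigma=c_1+c_2$, so that $\sigma^*=\sigma/s$, and set $\beta=b+b^{-1}$. The traces of $k$ on the SM multiplets are

$$Q:\ \beta(\sigma+z),\qquad \ell:\ \frac{\beta}{sz},\qquad u^c:\ \frac{\sigma}{s^2z}+\frac1{sz^2},\qquad d^c:\ \sigma z+s,\qquad e^c:\ s^2z^2 .\tag{A.5}$$

SM singlets contribute only to $I_0$. With $\tau_\psi={\rm Tr}\,\rho_\psi(g)$,

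$$\begin{aligned}
I_1&=\beta(\tau_Q-s\tau_\ell^*)+\sigma(\tau_d-s\tau_u^*), & I_{-1}&=\beta(s^{-1}\tau_\ell-\tau_Q^*)+\sigma(s^{-2}\tau_u-s^{-1}\tau_d^*),\\
I_2&=s^2\tau_e-s\tau_u^*, & I_{-2}&=s^{-1}\tau_u-s^{-2}\tau_e^* .
\end{aligned}\tag{A.6}$$

The variables $\beta$ and $\sigma$ are independent. Equation (A.4) therefore gives

$$\begin{aligned}
\tau_\ell+w^{-1}\tau_\ell^*&=x^{-1}\tau_Q+s\tau_Q^*,\\
\tau_d+x\tau_d^*&=w\tau_u+s\tau_u^*,\\
\tau_e+w^2\tau_e^*&=xw\tau_u+s^{-1}\tau_u^* .
\end{aligned}\tag{A.7}$$

These hold for every $g$. Finite-dimensional unitary representations with equal characters are equivalent, which proves (2.4)–(2.6).

### A.3 Proof of Result 2

The effective mass matrices of the light fermions are $\Gamma$-invariant. Thus $\rho_Q(g)$ is diagonal in both the up and the down mass basis. Since the CKM matrix has no zero entry, it is a multiple $q$ of the identity. Likewise $\rho_\ell(g)$ is diagonal in the charged-lepton mass basis. The non-zero masses then fix the phases of $u^c,d^c,e^c$.

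Equations (2.4) and (2.6) give, respectively,

$$\lambda_i\in\{q/x,\ s/q\},\qquad\lambda_i\in\{q/(xw),\ s/q\}.\tag{A.8}$$

If $w=1$, then $s=x$ and we are in case 1.

If $w\ne1$, then $q/x\ne q/(xw)$, so $\lambda_i=s/q$. Equation (2.5) requires $q^{-1}\in\{w/q,\ sq\}$, and so $s=q^{-2}$. This is case 2.

## B Minimal fermion content

We prove Result 3 by treating $SU(2)_L$ doublets and singlets separately. In this appendix $(\mathbf r,\mathbf n)$ denotes an irreducible representation of $SU(4)\otimes SU(2)_R$. The hypothesis is that $\lambda_i\ne q/x$ for all $i$.

Up to conjugation, the non-trivial $SU(4)$ representations of dimension at most 33 decompose as follows, with subscripts giving $T/2$:

$$\begin{aligned}
\mathbf 4&=\mathbf 3_{1/6}+\mathbf 1_{-1/2}, & \mathbf 6&=\mathbf 3_{-1/3}+\overline{\mathbf 3}_{1/3},\\
\mathbf{10}&=\mathbf 6_{1/3}+\mathbf 3_{-1/3}+\mathbf 1_{-1}, & \mathbf{15}&=\mathbf 8_0+\mathbf 3_{2/3}+\overline{\mathbf 3}_{-2/3}+\mathbf 1_0,\\
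\mathbf{20}&=\mathbf 8_{1/2}+\mathbf 6_{-1/6}+\overline{\mathbf 3}_{-1/6}+\mathbf 3_{-5/6}, & \mathbf{20}'&=\mathbf 6_{-2/3}+\mathbf 8_0+\overline{\mathbf 6}_{2/3},\\
\mathbf{20}''&=\mathbf{10}_{1/2}+\mathbf 6_{-1/6}+\mathbf 3_{-5/6}+\mathbf 1_{-3/2}.
\end{aligned}$$

Self-conjugate multiplets do not contribute to the net number of any SM representation, that is, to its number minus that of its conjugate.

### B.1 Doublets

Suppose there are at most 18 doublets. The net number of $Q$ must be three. Within this size, only $(\mathbf 4,\mathbf 1)$ and $(\mathbf 4,\mathbf 3)$ contribute $+1$, and only their conjugates contribute $-1$.

Any solution other than three copies of $(\mathbf 4,\mathbf 1)$ has dimension at least 20. So there are exactly three copies, and a remainder of dimension at most 6. The remainder contains no further $Q$, so the three $Q$ in these copies are the light ones.

Their colourless partners then have phase $q/x$, which differs from every $\lambda_i$. The remainder must therefore supply three more doublets with $Y=-\frac12$. The candidates are $(\mathbf 1,\mathbf 2)$, $(\mathbf 1,\mathbf 4)$, $(\mathbf 1,\mathbf 6)$ and $(\mathbf 4,\mathbf 1)$, and each supplies one. Only three copies of $(\mathbf 1,\mathbf 2)$ fit.

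The doublet sector thus has at least 36 Weyl fermions, with a unique case of equality.

### B.2 Singlets

Suppose there are at most 33 singlets. The net number of $u^c$ must be three. Within this size, only $(\overline{\mathbf 4},\mathbf n)$ with $n$ even and $(\overline{\mathbf{10}},\mathbf 3)$ contribute $+1$, and only their conjugates contribute $-1$.

The solutions are $3\times(\overline{\mathbf 4},\mathbf 2)$ and $2\times(\overline{\mathbf 4},\mathbf 2)\oplus(\overline{\mathbf 4},\mathbf 4)$. The second has dimension 32 and leaves a $\overline{\mathbf 3}_{4/3}$ with no mass partner, so it is excluded. The first leaves a remainder of dimension at most 9, which contains no further $u^c$.

The $u^c$ in the three copies of $(\overline{\mathbf 4},\mathbf 2)$ are therefore the light ones. Their partners with the SM charges of $d^c$ and $e^c$ have phases $w/q$ and $xw/q$.

If $w\ne1$, the three $d^c$-like partners are heavy. The remainder would then need three light $d^c$ and three mass partners, which is 18 states. Hence $w=1$.

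The $e^c$-like partners now have phase $x/q$, which differs from every $\lambda_i^{-1}$. The remainder must supply three more colourless states with $Y=1$. The candidates are $(\mathbf 1,\mathbf n)$ with odd $n\ge3$ and $(\overline{\mathbf 4},\mathbf 2)$, and each supplies one. Only three copies of $(\mathbf 1,\mathbf 3)$ fit.

The singlet sector thus has at least 33 Weyl fermions, with a unique case of equality. Adding the two sectors gives 69 and the content (3.1). Section 3.2 shows that this bound is attained.

## C Scalar potential

Write $\Sigma$ as a traceless Hermitian matrix, and let $\Pi=v_\Sigma-\Sigma$ act on one $SU(2)_R$ index. Define $\Omega^A{}_B=\Delta^{AC\alpha\beta}\Delta^*_{BC\alpha\beta}$, and let $(\chi\chi)$ be the $(\mathbf{10},\mathbf 1,\mathbf 3)$ part of $\chi\otimes\chi$. For positive $\eta_i$, consider

$$\begin{aligned}
V={}&\eta_1\big(\tfrac12{\rm Tr}\,\Sigma^2-v_\Sigma^2\big)^2+\eta_2\big(\Vert\Pi\chi\Vert^2+\Vert\Pi\Delta\Vert^2+\Vert\Pi\phi\Vert^2\big)+\eta_3\big(\Vert\chi\Vert^2-v_\chi^2\big)^2\\
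&+\eta_4\Big\Vert\frac{v_\chi^2}{v_\Delta}\Delta-(\chi\chi)\Big\Vert^2+\eta_5\big[({\rm Tr}\,\Omega)^2-{\rm Tr}\,\Omega^2\big]+\eta_6\big(\Vert\phi\Vert^2-v^2\big)^2 .
\end{aligned}\tag{C.1}$$

This potential is renormalisable, conserves $J$ and $J'$, and is a sum of non-negative terms.

It vanishes only when the following hold in a suitable gauge. First, $\Sigma=v_\Sigma\sigma_3$. Second, $\chi$ and $\phi$ lie in their $T_{3R}=+\frac12$ components, with norms $v_\chi$ and $v$. Third, $\Delta=v_\Delta(\chi\chi)/v_\chi^2$. These configurations form a single gauge orbit, so the required vacuum is the global minimum and there is no physical Goldstone boson.

The $\eta_2$ term gives masses of order $v_\Sigma$ to $S$, to the second Higgs doublet and to the lower $SU(2)_R$ components of $\Delta$. The remaining coloured scalars are a triplet and a sextet, with

$$m_{\mathbf 3}^2=\eta_4\Big(\frac{v_\chi^4}{v_\Delta^2}+2v_\chi^2\Big),\qquad m_{\mathbf 6}^2=\eta_4\frac{v_\chi^4}{v_\Delta^2}+2\eta_5v_\Delta^2 .\tag{C.2}$$

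For $\eta_4=\eta_5=1$ their masses at the benchmark are $2.9$ and $3.8$ TeV. Neither has a Yukawa coupling to two light fermions before electroweak and lepton-number breaking. As in other non-supersymmetric models with several scales, the hierarchy $v\ll v_\chi\ll v_\Sigma$ requires tuned scalar masses.

## References

1. J. C. Pati and A. Salam, Phys. Rev. D 10 (1974) 275.
2. M. J. Dolan, T. P. Dutka and R. R. Volkas, JHEP 05 (2021) 199, arXiv:2012.05976.
3. G. Valencia and S. Willenbrock, Phys. Rev. D 50 (1994) 6843.
4. A. D. Smirnov, arXiv:1801.02895.
5. H. Gedeonová and M. Hudec, arXiv:2210.00347.
6. R. Foot, hep-ph/9708205; R. Foot and G. Filewood, hep-ph/9903374.
7. S. Balaji, R. Foot and M. A. Schmidt, arXiv:1809.07562; S. Balaji and M. A. Schmidt, arXiv:1911.08873.
8. L. Calibbi, A. Crivellin and T. Li, arXiv:1709.00692.
9. S. Iguro, J. Kawamura, S. Okawa and Y. Omura, arXiv:2103.11889.
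10. L. J. Hall, C. A. Manzari and C. Murgui, arXiv:2610.33152.
11. S. Iguro, J. Kawamura, S. Okawa and Y. Omura, arXiv:2201.04638.
12. K. S. Babu, S. Biswas and S. Saad, arXiv:2512.11113.
13. E. Akhmedov, M. Lindner, E. Schnapka and J. W. F. Valle, hep-ph/9509255; M. Malinský, J. C. Romão and J. W. F. Valle, hep-ph/0506296.
14. A. J. Buras, D. Buttazzo, J. Girrbach-Noe and R. Knegjens, arXiv:1503.02693.
15. NA62 Collaboration, arXiv:2607.16413.
16. I. Doršner, S. Fajfer, A. Greljo, J. F. Kamenik and N. Košnik, arXiv:1603.04993.
17. T. S. Roussy et al., arXiv:2212.11841.
18. UTfit Collaboration, arXiv:0707.0636.
19. M. Carena, A. Daleo, B. A. Dobrescu and T. M. P. Tait, hep-ph/0408098.
20. ATLAS Collaboration, arXiv:2607.28334.
21. ATLAS Collaboration, arXiv:2006.12946.
22. *Search for pair production of leptoquarks decaying to electrons and quarks in proton-proton collisions at $\sqrt s=13$ TeV*, arXiv:2612.17320.
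23. ATLAS Collaboration, arXiv:2411.07143.
24. H. Georgi, Nucl. Phys. B 156 (1979) 126.
25. E. Witten, hep-ph/0201018.
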